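\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cups}{Cups}
\DeclareMathOperator{\Short}{Short}
\DeclareMathOperator{\Long}{Long}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\reg}{reg}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
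\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\underline{\Gamma}}
\newcommand{\lw}{{\textstyle\bigwedge}}

\title[Exterior ideals and Schubert varieties]{Syzygies of invariant ideals in exterior algebras and \\ local cohomology on isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant Betti numbers of every $\GL(V)$-stable ideal in the exterior algebras $\lw(\Sym^2 V)$ and $\lw(\lw^2 V)$ over the complex numbers. We also determine the $\cD$-module composition factors of local cohomology with support in any union of Schubert varieties in a Lagrangian or maximal orthogonal Grassmannian. The two problems have the same answer, which is expressed using cup diagrams. For a single Schubert variety, each multiplicity counts an explicit set. As an application, we give a closed formula, in terms of Schur functors, for all syzygies of the ring of vector invariants of the periplectic supergroup.
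\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article solves two problems that turn out to be governed by the same numbers. The first is to find the terms of the minimal free resolution of a $\GL(V)$-stable ideal in the exterior algebra on $\Sym^2 V$ or $\lw^2 V$, where $V$ is a complex vector space. The second is to compute local cohomology with support in a Schubert variety, or a union of Schubert varieties, in the Grassmannian of maximal isotropic subspaces for a symplectic or orthogonal form.

Both questions are understood in type A. Lascoux \cite{La} resolved the generic determinantal ideals. For the ideal generated by an arbitrary irreducible representation in the coordinate ring of generic matrices, Raicu and Weyman \cite{RW2} conjectured a formula in terms of Dyck patterns, and Huang \cite{Hu} proved it. Transposing partitions carries these results to the exterior algebra on a tensor product. On the geometric side, Perlman \cite{Pe} showed that Dyck patterns also describe local cohomology along Schubert varieties in ordinary Grassmannians.

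Less is known for symmetric and skew-symmetric matrices. The determinantal ideals in the polynomial rings were resolved in \cite{JPW}, and local cohomology along the corresponding rank varieties was computed by Raicu and Weyman \cite{RW1}. The latter calculation accounts for the Schubert varieties indexed by staircase partitions. The two exterior algebras are transposes of each other, so transposition does not relate them to a polynomial ring. Nagpal, Sam, and Snowden \cite{NSS} proved that they are equivariantly noetherian when $V$ has infinite dimension, and observed that regularity can then be infinite. As far as we know, the resolutions of their invariant ideals have not been computed, even for the ideals of relations among the vector invariants of the periplectic supergroup.

Let us describe the answer. Write $E$ for one of the two exterior algebras and $Y$ for the matching isotropic Grassmannian. The irreducible summands of $E$ and the Schubert cells of $Y$ are both indexed by strict partitions. An upward closed set $\cX$ of strict partitions gives an ideal $I_{\cX} \subset E$ and a closed subset $Y_{\cX} \subset Y$, and every invariant ideal and every union of Schubert varieties arises in this way. The $q$th linear strand of $\Tor^E(I_{\cX},\bC)$ is a finite length module over a symplectic or orthogonal Lie algebra. Its composition factors are highest weight modules $L_\kappa$ with known characters. Let $\cL_\kappa$ be the intersection cohomology $\cD$-module of the Schubert variety indexed by $\kappa$. We prove that
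\[
 \Big[ \bigoplus_{p \ge 0} \Tor_p^E(I_{\cX},\bC)_{p+q} : L_\kappa \Big]
 = \big[ \cH^q_{Y_{\cX}}(\cO_Y) : \cL_\kappa \big]
 = \sum_{T} \dim \widetilde{\rH}_{|\kappa^T|-q-1}(\Delta(\cX,\kappa,T)).
\]
Here $T$ runs over sets of ``long cups'' in a diagram attached to $\kappa$, the partition $\kappa^T$ is obtained by flipping these cups, and $\Delta(\cX,\kappa,T)$ is a simplicial complex on the corners of $\kappa$. The formula has the shape of Hochster's formula for monomial ideals \cite{Ho}, and every simplicial complex occurs in it. When $Y_{\cX}$ is a single Schubert variety, the complexes are simplices and the right side is simply a count.

We draw two explicit consequences. The first is an exact formula for the regularity of the ideal generated by one irreducible representation, once $\dim V$ is large. The same formula gives the local cohomological dimension of $Y$ along the corresponding Schubert variety. The second is the decomposition into Schur functors of every Tor group of a periplectic determinantal ideal. Unlike in the resolutions of \cite{La,JPW}, a Schur functor can occur many times here, and its multiplicities are the coefficients of a Gaussian polynomial in $t^4$.

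The proof has two parts. To compute local cohomology we use Kempf's Cousin complex \cite{Ke}, as Perlman does. The composition factors of its terms are known from Kazhdan--Lusztig theory \cite{Bo,Br,LS,ES}, so the task is to control the differentials. We show that on each simple factor the complex is a direct sum of chain complexes of simplices. To reach syzygies, we view the Koszul complex of $E$ as the de Rham complex of a big cell and apply Beilinson--Bernstein localization. This identifies each linear strand with a local cohomology group of the structure sheaf of a flag variety. For determinantal ideals in polynomial rings, a realization of the linear strands by cohomology of a structure sheaf, in that case on a flag supervariety, is due to Sam and Snowden \cite{SS1,SS2}.

The paper is organized as follows. \S\ref{s:cups} contains the combinatorics of cup diagrams. Local cohomology is computed in \S\ref{s:lc}, and the result is transferred to syzygies in \S\ref{s:syz}. In \S\ref{s:pe} we treat the periplectic determinantal ideals.

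Several questions remain. We find the terms of the resolutions but not their differentials, and the composition factors of local cohomology but not the extensions between them. The extensions would be needed to compute Lyubeznik numbers. It would also be useful to have a cancellation-free character formula for every $L_\kappa$, like the one we give for staircases.

\section{Cup diagrams} \label{s:cups}

\subsection{Strict partitions}

Fix $n \ge 1$. Let $\cP$ be the set of partitions $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$ with $\lambda_1 \le n$. We write $\ell(\lambda)=\ell$ and $|\lambda|=\sum_r \lambda_r$, and we put $\lambda_r=0$ for $r>\ell$. We often identify $\lambda$ with its set of parts, a subset of $\{1,\dots,n\}$. The staircase $\{1,\dots,k\}$ is denoted $\delta_k$.

We order $\cP$ by declaring $\lambda \le \mu$ if $\lambda_r \le \mu_r$ for all $r$. An \textbf{upper set} is a subset $\cX \subset \cP$ such that $\lambda \in \cX$ and $\lambda \le \mu$ imply $\mu \in \cX$. A \textbf{corner} of $\mu$ is a part $i$ such that $i-1$ is not a part. In particular, a part equal to $1$ is a corner. The elements covered by $\mu$ are obtained by lowering one corner by $1$.

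Put $\hat\lambda=\lambda$ if $\ell(\lambda)$ is even, and $\hat\lambda=\lambda \cup \{0\}$ if $\ell(\lambda)$ is odd. This identifies $\cP$ with the set of subsets of $\{0,\dots,n\}$ of even size. We picture $0,\dots,n$ as vertices on a line, colored black if they belong to $\hat\lambda$ and white otherwise. Lowering a corner $i$ changes the colors of exactly the two vertices $i-1$ and $i$.

\subsection{Cups}

Given $\kappa \in \cP$, we join some of the vertices in disjoint pairs, in two steps.
\begin{itemize}
\item[(1)] Join an unused white vertex $i$ to an unused black vertex $j>i$ if all vertices between them are already used. Repeat as long as possible.
\item[(2)] Join the remaining black vertices in consecutive pairs, starting from the left. If their number is odd, the last one stays unused.
\end{itemize}
The resulting pairs are the \textbf{cups} of $\kappa$, and $\Cups(\kappa)$ is the set of them. These are the cup diagrams of \cite{LS,ES}, where the cups from step (2) are drawn with a dot.

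For $T \subset \Cups(\kappa)$, let $\kappa^T \in \cP$ be obtained by changing the colors at both ends of each cup in $T$. Define the \textbf{weight} of a cup $\{i<j\}$ to be $j-i$ if it comes from step (1), and $j+i$ if it comes from step (2). Then $|\kappa|-|\kappa^T|$ is the sum of the weights of the cups in $T$. A cup is \textbf{short} if its weight is $1$, and \textbf{long} otherwise. We write
\[
 \Cups(\kappa)=\Short(\kappa) \sqcup \Long(\kappa).
\]
The short cups are exactly the pairs $\{i-1,i\}$ where $i$ is a corner of $\kappa$. (For $i=1$, this pair comes from step (1) or step (2) according as $0$ is white or black.)

\begin{lemma} \label{lem:cover}
Let $T,T' \subset \Cups(\kappa)$. Then $\kappa^T$ covers $\kappa^{T'}$ if and only if $T'=T \sqcup \{c\}$ for a short cup $c$.
\end{lemma}

\begin{proof}
If $\kappa^T$ covers $\kappa^{T'}$, then their colorings differ at exactly two vertices. Since cups are disjoint, $T$ and $T'$ differ by one cup $c$. Comparing sizes shows that $c \in T'$ and that $c$ has weight $1$. Conversely, if $c=\{i-1,i\}$ is short and not in $T$, then $i$ is a corner of $\kappa^T$, and flipping $c$ lowers it.
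\end{proof}

\subsection{The multiplicities}

Let $\cX$ be an upper set, let $\kappa \in \cP$, and let $T \subset \Long(\kappa)$. By Lemma~\ref{lem:cover},
\[
 \Delta(\cX,\kappa,T)=\{F \subset \Short(\kappa) \mid \kappa^{T \cup F} \in \cX\}
\]
is closed under taking subsets, so it is a simplicial complex. We define
\begin{equation} \label{eq:m}
 m_q(\cX,\kappa)=\sum_{T \subset \Long(\kappa)} \dim \widetilde{\rH}_{|\kappa^T|-q-1}(\Delta(\cX,\kappa,T);\bC).
\end{equation}
By convention, the complex with no faces has no homology, and $\widetilde{\rH}_{-1}(\{\varnothing\};\bC)=\bC$. When $\cX=\{\mu \mid \mu \ge \lambda\}$, we write $m_q(\lambda,\kappa)$ for \eqref{eq:m}.

Say that $T \subset \Long(\kappa)$ is \textbf{$\lambda$-admissible} if the partition $\mu=\kappa^T$ satisfies:
\begin{itemize}
\item $\mu \ge \lambda$, and
\item for every corner $i$ of $\kappa$, there is an index $r$ with $\mu_r=\lambda_r=i$.
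\end{itemize}

\begin{proposition} \label{prop:principal}
The number $m_q(\lambda,\kappa)$ counts the $\lambda$-admissible sets $T \subset \Long(\kappa)$ with $|\kappa^T|=q$.
\end{proposition}

\begin{proof}
Fix $T$ and put $\mu=\kappa^T$. If $\mu \not\ge \lambda$, the simplicial complex has no faces. Suppose $\mu \ge \lambda$. Each corner $i$ of $\kappa$ is a corner $\mu_r$ of $\mu$, and flipping $\{i-1,i\}$ lowers $\mu_r$ by $1$ without changing the other rows. The complex is therefore the full simplex on the set of those corners for which $\mu_r>\lambda_r$. It is acyclic unless this set is empty, that is, unless $T$ is $\lambda$-admissible. In that case it equals $\{\varnothing\}$ and contributes $1$ for $q=|\mu|$.
\end{proof}

\begin{remark}
For general $\cX$, every simplicial complex $\Delta$ appears in \eqref{eq:m}. If $\Delta$ has $N$ vertices, identify them with the short cups of $\kappa=(2N-1,\dots,3,1)$, and let $\cX$ be the upper set generated by the $\kappa^F$ with $F \in \Delta$. Then $\Delta(\cX,\kappa,\varnothing)=\Delta$.
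\end{remark}

\subsection{Partitions with one corner}

A partition whose only corner is $a$ is an interval $\{a,\dots,b\}$.

\begin{lemma} \label{lem:interval}
If $b \ge 2a-1$, then the cups of $\{a,\dots,b\}$ are
\[
 \{a-1-j,\,a+j\} \quad (0 \le j<a) \qquad \text{and} \qquad \{2j,\,2j+1\} \quad (2a \le 2j<b).
\]
\end{lemma}

\begin{proof}
Step (1) produces the cups in the first list with $j \le a-2$. The pair $\{0,2a-1\}$ is the last cup of step (1) if $0$ is white, and the first cup of step (2) if $0$ is black. In both cases the remaining black vertices are $2a,\dots,b$.
\end{proof}

For $1 \le k \le n$, let $\cS_k=\{\delta_k^T \mid T \subset \Long(\delta_k)\}$. By the lemma, a member of $\cS_k$ consists of the element $1$, any collection of the pairs $\{2j,2j+1\} \subset \{2,\dots,k\}$, and, if $k$ is even, the element $k$. For $s \ge 1$, put
\[
 f_{s,k}(t)=\sum_{\mu \in \cS_k,\ \ell(\mu)=s} t^{|\mu|}.
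\]
This is zero unless $k \ge s$ and $k \equiv s \pmod 2$. Since the $j$th pair has sum $4j+1$, in the remaining case we get a Gaussian polynomial:
\begin{equation} \label{eq:f}
 f_{s,k}(t)=t^{e} \binom{\lfloor (k-1)/2 \rfloor}{\lfloor (s-1)/2 \rfloor}_{t^4},
 \qquad
 e=\begin{cases} \binom{s+1}{2} & \text{if $s$ is odd,} \\[2pt] \binom{s+1}{2}+k-s & \text{if $s$ is even.} \end{cases}
\end{equation}

\begin{proposition} \label{prop:staircase}
Let $1 \le s \le n$. Then $\sum_q m_q(\delta_s,\kappa)t^q$ equals $f_{s,k}(t)$ if $\kappa=\delta_k$ with $k \ge 1$, and is zero for all other $\kappa$.
\end{proposition}

\begin{proof}
Suppose $T \subset \Long(\kappa)$ is $\delta_s$-admissible and put $\mu=\kappa^T$. Then $\kappa$ is non-empty. Let $i$ be a corner of $\kappa$, with $\mu_r=(\delta_s)_r=i$. If $i \ge 2$, then $\mu_{r+1} \le i-2<(\delta_s)_{r+1}$, which is impossible. Hence $1$ is the only corner, and $\kappa=\delta_k$ for some $k$. For such $\kappa$, admissibility says exactly that $\ell(\mu)=s$.
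\end{proof}

\begin{proposition} \label{prop:top}
Fix a strict partition $\lambda$ with $\ell \ge 1$ parts and smallest part $a$. Let $n'$ be the largest integer with $n' \le n$ and $n' \equiv \ell \pmod 2$. For all sufficiently large $n$, the largest $q$ such that $m_q(\lambda,\kappa) \ne 0$ for some $\kappa$ is
\[
 q_0=(\ell-1)n'-\binom{\ell-1}{2}+\binom{a}{2}+1.
\]
\end{proposition}

\begin{proof}
Take $\kappa=\{a,\dots,n'\}$, and let $T$ consist of all long cups not contained in $\{n'-\ell+2,\dots,n'\}$. Since $n'-\ell+2$ is even, Lemma~\ref{lem:interval} gives
\[
 \kappa^T=\{1,\dots,a-2\} \cup \{a\} \cup \{n'-\ell+2,\dots,n'\}
\]
for large $n$. This partition has size $q_0$, and $T$ is $\lambda$-admissible for large $n$.

Conversely, let $\kappa$ be arbitrary, let $T$ be $\lambda$-admissible, and put $\mu=\kappa^T$. If some corner of $\kappa$ equals $\mu_r=\lambda_r$ with $r<\ell$, then $|\mu| \le (\ell-2)n+\binom{\lambda_1+1}{2}$, which is less than $q_0$ for large $n$. We may therefore assume that $\kappa=\{a,\dots,b\}$ and $\mu_\ell=a$. Then $\mu$ has exactly $\ell-1$ parts greater than $a$, each is at most $b$, and $a-1$ is not a part. This gives $|\mu| \le q_0$ if $b \le n'$.

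It remains to treat $b=n'+1$. By Lemma~\ref{lem:interval}, the number of parts of $\mu$ in $\{2a,\dots,b\}$ is congruent to $b+1$, and hence to $\ell$, modulo $2$. It is at most $\ell-1$, so it is at most $\ell-2$. Thus $|\mu| \le (\ell-2)n+\binom{2a}{2}$, which is again less than $q_0$ for large $n$.
\end{proof}

\section{Local cohomology along Schubert varieties} \label{s:lc}

\subsection{Statement of results} \label{ss:lc-setup}

We treat two cases in parallel, with the following notation.
\begin{itemize}
\item In \textbf{case C}, $G=\mathbf{Sp}_{2n}$ and $Y$ is the Lagrangian Grassmannian. In \textbf{case D}, $G=\mathbf{SO}_{2n+2}$ and $Y$ is one component of the variety of maximal isotropic subspaces.
\item We write $Y=G/P$. We let $B$ be a Borel subgroup with $BP$ open in $G$, and we let $W_P \subset W$ be the Weyl groups of $P$ and $G$.
\item The group $W$ consists of the signed permutations of $\{1,\dots,n\}$ in case C, and the signed permutations of $\{0,\dots,n\}$ with an even number of sign changes in case D. We label coordinates so that the Weyl vector $\rho$ has $i$th entry $i$. Recording which coordinates receive a minus sign identifies $W/W_P$ with $\cP$, using $\lambda$ in case C and $\hat\lambda$ in case D. Let $w_\lambda$ be the shortest element in the coset $\lambda$.
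\item $Y_\lambda=Bw_\lambda P/P$ is the Schubert cell. It has codimension $|\lambda|$, and its closure is $X_\lambda=\bigcup_{\mu \ge \lambda} Y_\mu$. For an upper set $\cX$, we put $Y_{\cX}=\bigcup_{\lambda \in \cX} Y_\lambda$.
\item $\cL_\lambda$ is the intersection cohomology $\cD_Y$-module of $X_\lambda$.
\end{itemize}

\begin{theorem} \label{thm:lc}
In both cases, the following hold.
\begin{enumerate}
\item For every upper set $\cX$, the composition factors of $\cH^q_{Y_{\cX}}(\cO_Y)$ are the modules $\cL_\kappa$, with multiplicities $m_q(\cX,\kappa)$.
\item The multiplicity of $\cL_\kappa$ in $\cH^q_{X_\lambda}(\cO_Y)$ is the number of $\lambda$-admissible sets $T \subset \Long(\kappa)$ with $|\kappa^T|=q$.
\end{enumerate}
\end{theorem}

The maximal isotropic Grassmannian of $\mathbf{SO}_{2n+1}$ is isomorphic to the variety $Y$ of case D, with the same Schubert cells, so the theorem covers it as well.

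\begin{example}
Let $\lambda=(3)$. An admissible set can exist only for $\kappa=\{3,\dots,b\}$. For $b=3$ we get $\kappa^T=(3)$. For $b=4$, and for odd $b \ge 5$, there is one admissible set, and it gives $\kappa^T=(3,1)$. There are none for even $b \ge 6$. Thus $\cH^3_{X_\lambda}(\cO_Y)=\cL_{(3)}$, the module $\cH^4_{X_\lambda}(\cO_Y)$ has composition factors
\[
 \cL_{(4,3)},\quad \cL_{(5,4,3)},\quad \cL_{(7,6,5,4,3)},\quad \dots
\]
(keeping the partitions that lie in $\cP$), and all other local cohomology vanishes.
\end{example}

\begin{remark}
In case C, an open subset of $X_{\delta_s}$ is the variety of symmetric $n \times n$ matrices of corank at least $s$. There, Theorem~\ref{thm:lc} and Proposition~\ref{prop:staircase} recover the formula in the Main Theorem of \cite{RW1}, which was proved by a different method.
\end{remark}

\subsection{The Cousin complex}

For a locally closed subset $Z$, we write $\RG_Z$ for the derived functor whose cohomology sheaves are the $\cH^q_Z$. Each cell $Y_\lambda$ is smooth and affine, so $\RG_{Y_\lambda}(\cO_Y)$ is concentrated in degree $|\lambda|$. Put
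\[
 \cN_\lambda=\cH^{|\lambda|}_{Y_\lambda}(\cO_Y).
\]
This is the $\cD$-module direct image of $\cO_{Y_\lambda}$. Its composition factors are known.

\begin{theorem}[\cite{LS,ES}; see also \cite{Bo,Br}] \label{thm:KL}
The composition factors of $\cN_\mu$ are the modules $\cL_\kappa$ such that $\mu=\kappa^T$ for some $T \subset \Cups(\kappa)$. Each occurs once.
\end{theorem}

These multiplicities are the values at $1$ of the antispherical Kazhdan--Lusztig polynomials of the pair $(W,W_P)$; see \cite{CC}. The cup rule for those polynomials is stated in \cite{LS,ES} for case D. They depend only on the Coxeter groups, so case C gives the same numbers as $\mathbf{SO}_{2n+1}$, and hence the same numbers as case D.

Filtering $Y$ by the codimension of the cells gives the Cousin complex \cite{Ke}. It is a resolution of $\cO_Y$ by $\cD_Y$-modules,
\begin{equation} \label{eq:cousin}
 0 \to \cO_Y \to \cC^0 \to \cC^1 \to \cdots, \qquad \cC^q=\bigoplus_{|\lambda|=q} \cN_\lambda.
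\end{equation}
We will use the next lemma both for this complex and for a second one in \S\ref{s:syz}.

\begin{lemma} \label{lem:support}
Let $M=\bigsqcup_{\lambda \in \cP} M_\lambda$ be a smooth variety, partitioned so that $M_{\cX}=\bigcup_{\lambda \in \cX} M_\lambda$ is closed for each upper set $\cX$. Let $\cC$ be any resolution of $\cO_M$ by $\cD_M$-modules of the form
\[
 \cC^q=\bigoplus_{|\lambda|=q} \cC_\lambda, \qquad \cC_\lambda \cong \RG_{M_\lambda}(\cO_M)[\,|\lambda|\,].
\]
\begin{enumerate}
\item For an upper set $\cX$, the summands with $\lambda \in \cX$ form a subcomplex $\cC_{\cX}$, which is quasi-isomorphic to $\RG_{M_{\cX}}(\cO_M)$.
\item For upper sets $\cX' \subset \cX$, the complex $\cC_{\cX}/\cC_{\cX'}$ is quasi-isomorphic to $\RG_{M_{\cX} \setminus M_{\cX'}}(\cO_M)$.
\item The component $\cC_\lambda \to \cC_\mu$ of the differential is zero unless $\mu$ covers $\lambda$.
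\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=M_{\cX}$. We have $\RG_Z \circ \RG_{M_\lambda}=\RG_{Z \cap M_\lambda}$. So $\RG_Z(\cC_\lambda)$ is $\cC_\lambda$ if $\lambda \in \cX$, and is zero otherwise. Hence $\cC$ is a resolution by $\underline{\Gamma}_Z$-acyclic sheaves, and $\underline{\Gamma}_Z(\cC)=\cC_{\cX}$. This proves (a). Part (b) follows from the exact triangle for the closed subset $M_{\cX'} \subset M_{\cX}$. For (c), apply (a) to the upper set generated by $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lc}}

Fix $\kappa \in \cP$. The main point is that the differential of \eqref{eq:cousin} is non-zero on the factor $\cL_\kappa$ whenever Lemma~\ref{lem:support}(c) allows it to be.

\begin{lemma} \label{lem:edge}
Let $c$ be a short cup of $\kappa$, and let $T \subset \Cups(\kappa) \setminus \{c\}$. Put $\mu=\kappa^T$ and $\mu'=\kappa^{T \cup \{c\}}$. Then $\cL_\kappa$ is not a composition factor of the kernel or the cokernel of the component $\cN_{\mu'} \to \cN_\mu$ of the differential.
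\end{lemma}

\begin{proof}
Write $c=\{i-1,i\}$. We choose a simple reflection $\sigma$ as follows. If $i \ge 2$, it transposes $i-1$ and $i$. If $i=1$ in case C, it changes the sign of coordinate $1$. If $i=1$ in case D, it transposes $0$ and $1$, and it also changes both signs if $0$ and $1$ have the same color in $\kappa$. In each case $\sigma$ acts on every partition $\kappa^{T'}$, for $T' \subset \Cups(\kappa)$, by flipping $c$.

Let $P_\sigma \supset B$ be the corresponding minimal parabolic subgroup. Then $O=Y_{\mu'} \cup Y_\mu$ is a $P_\sigma$-orbit. On the other hand, $P_\sigma Y_\kappa$ contains the cell indexed by $\kappa^{\{c\}}<\kappa$, so $X_\kappa$ is not $P_\sigma$-stable.

Since $\mu$ covers $\mu'$, removing $\mu'$ and $\mu$ from the upper set generated by $\mu'$ leaves an upper set. By Lemma~\ref{lem:support}(b), the kernel and cokernel in question are the sheaves $\cH^q_O(\cO_Y)$ for $q=|\mu'|$ and $q=|\mu|$. They are therefore $P_\sigma$-equivariant, and $P_\sigma$ permutes the finitely many supports of their composition factors. As $P_\sigma$ is connected, it preserves each of these supports. So none of them is $X_\kappa$.
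\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By Lemma~\ref{lem:support}(a), we must find the multiplicity of $\cL_\kappa$ in the cohomology of $\cC_{\cX}$. Consider the quotient of the category of holonomic $\cD_Y$-modules by the Serre subcategory of modules that do not have $\cL_\kappa$ as a composition factor. The quotient functor is exact, and it takes $\cL_\kappa$ to a simple object with endomorphism ring $\bC$.

By Theorem~\ref{thm:KL}, this functor takes $\cC$ to $K \otimes \cL_\kappa$, where $K$ is a complex of vector spaces. The complex $K$ has one basis vector $e_T$, of degree $|\kappa^T|$, for each $T \subset \Cups(\kappa)$. The subcomplex $\cC_{\cX}$ corresponds to the span $K_{\cX}$ of the $e_T$ with $\kappa^T \in \cX$, and the multiplicity we want is $\dim \rH^q(K_{\cX})$.

By Lemmas~\ref{lem:cover} and~\ref{lem:support}(c), the differential has the form
\[
 d e_T=\sum_{c \in T \cap \Short(\kappa)} a_{T,c} \, e_{T \setminus \{c\}},
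\]
and by Lemma~\ref{lem:edge} every coefficient $a_{T,c}$ is non-zero. In particular, $K$ is the direct sum, over $T \subset \Long(\kappa)$, of the subcomplexes $K(T)$ spanned by the $e_{T \cup F}$ with $F \subset \Short(\kappa)$.

Compare $K(T)$ with the augmented chain complex of the simplex on $\Short(\kappa)$. The ratios of corresponding coefficients assign a non-zero scalar to each edge of the cube of subsets of $\Short(\kappa)$. Since $d^2=0$ in both complexes, this assignment is a $\bC^\times$-valued $1$-cocycle on the cube. It is thus a coboundary, and the two complexes agree after rescaling the basis vectors.

Under this identification, $K(T) \cap K_{\cX}$ is the augmented chain complex of $\Delta(\cX,\kappa,T)$. A face $F$ has dimension $|F|-1$ and lies in degree $q=|\kappa^T|-|F|$. Summing over $T$ gives (a). Part (b) follows from (a) and Proposition~\ref{prop:principal}.
\end{proof}

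\section{Syzygies of invariant ideals} \label{s:syz}

\subsection{Statement of results}

We keep the notation of \S\ref{ss:lc-setup} and add the following.
\begin{itemize}
\item In case C, $\dim V=n$ and $U=\Sym^2 V$. In case D, $\dim V=n+1$ and $U=\lw^2 V$. We identify the Levi subgroup of $P$ with $\GL(V)$, in such a way that $U$ is dual to the Lie algebra of the unipotent radical of $P$.
\item $E=\lw(U)$, graded with $U$ in degree $1$. Throughout, a Schur functor $\bS_\alpha V$ lies in degree $|\alpha|/2$.
\item We have $E=\bigoplus_{\lambda \in \cP} E_\lambda$, where $E_\lambda$ is the irreducible representation of $\GL(V)$ with highest weight $w_\lambda^{-1}\rho-\rho$ \cite{Ko}. It has degree $|\lambda|$. In Frobenius notation,
\[
 E_\lambda=\begin{cases} \bS_{(\lambda_1,\dots,\lambda_\ell \mid \lambda_1-1,\dots,\lambda_\ell-1)} V & \text{in case C,} \\ \bS_{(\lambda_1-1,\dots,\lambda_\ell-1 \mid \lambda_1,\dots,\lambda_\ell)} V & \text{in case D.} \end{cases}
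\]
\item For an upper set $\cX$ we put $I_{\cX}=\bigoplus_{\lambda \in \cX} E_\lambda$. We also put $I_\lambda=\bigoplus_{\mu \ge \lambda} E_\mu$.
\item $\fg$ is the Lie algebra of $G$. We let $N_\lambda$ be the dual parabolic Verma module for $\fg$ attached to $E_\lambda$, and we let $L_\lambda$ be its simple socle. As a representation of $\GL(V)$, we have $N_\lambda=\Sym(U) \otimes E_\lambda$.
\item The $q$th \textbf{linear strand} of a graded ideal $I \subset E$ is
\[
 \mathrm{T}^q(I)=\bigoplus_{p \ge 0} \Tor^E_p(I,\bC)_{p+q}.
\]
For $I \ne 0$, the regularity $\reg I$ is the largest $q$ with $\mathrm{T}^q(I) \ne 0$.
\end{itemize}

\begin{theorem} \label{thm:syz}
In both cases, the following hold.
\begin{enumerate}
\item The $\GL(V)$-stable ideals of $E$ are exactly the $I_{\cX}$, and $I_\lambda$ is the ideal generated by $E_\lambda$.
\item The action of $\mathfrak{gl}(V)$ on $\mathrm{T}^q(I_{\cX})$ extends to $\fg$. The composition factors of this $\fg$-module are the $L_\kappa$, with multiplicities $m_q(\cX,\kappa)$. In particular, there is a $\GL(V)$-equivariant isomorphism
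\[
 \Tor^E_p(I_{\cX},\bC)_{p+q} \cong \bigoplus_{\kappa \in \cP} (L_\kappa)_{p+q}^{\oplus m_q(\cX,\kappa)}.
\]
\item If $\cX$ is non-empty, then $\reg I_{\cX}$ is the largest $q$ with $\cH^q_{Y_{\cX}}(\cO_Y) \ne 0$.
\item Fix $\lambda$ with $\ell \ge 1$ parts. For all sufficiently large $n$,
\[
 \reg I_\lambda=(\ell-1)n'-\binom{\ell-1}{2}+\binom{\lambda_\ell}{2}+1,
\]
where $n' \in \{n-1,n\}$ has the same parity as $\ell$.
\end{enumerate}
\end{theorem}

The characters of the $L_\kappa$ are determined by the finite unitriangular system
\begin{equation} \label{eq:chL}
 \ch \Sym(U) \cdot \ch E_\mu=\sum_{\kappa} \ch L_\kappa \qquad (\mu \in \cP),
\end{equation}
where the sum is over those $\kappa$ such that $\mu=\kappa^T$ for some $T \subset \Cups(\kappa)$. This is Theorem~\ref{thm:KL} in its Lie-theoretic form. The inverse system is given by the Kazhdan--Lusztig polynomials computed in \cite{Bo}. So (b) determines every equivariant Betti number.

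\subsection{The de Rham complex}

Let $M=G/B$ be the full flag variety. Its $P$-orbits are $M_\lambda=Pw_\lambda^{-1}B/B$ for $\lambda \in \cP$. Consider the maps
\begin{equation} \label{eq:roof}
 Y \longleftarrow G \longrightarrow M, \qquad g \mapsto gP, \qquad g \mapsto g^{-1}B.
\end{equation}
They are smooth and surjective with connected fibers, and $Y_\lambda$ and $M_\lambda$ have the same preimage $Bw_\lambda P$. Pullback along either map is exact and faithful, commutes with local cohomology, and preserves intersection cohomology modules. In particular, $\RG_{M_\lambda}(\cO_M)$ is concentrated in degree $|\lambda|$.

We use two standard results. First, the global sections functor is an equivalence from quasi-coherent $\cD_M$-modules to $\fg$-modules with the central character of the trivial representation \cite{BB}. Second, it takes $\cH^{|\lambda|}_{M_\lambda}(\cO_M)$ to $N_\lambda$ \cite{MR}. Passing to socles, it takes the intersection cohomology module of $\overline{M}_\lambda$ to $L_\lambda$.

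\begin{proposition} \label{prop:derham}
Let $\cX$ be an upper set. Then $I_{\cX}$ is an ideal of $E$, and there is a $\GL(V)$-equivariant isomorphism
\[
 \mathrm{T}^q(I_{\cX}) \cong \Gamma\big(M,\cH^q_{M_{\cX}}(\cO_M)\big).
\]
\end{proposition}

\begin{proof}
Let $P^- \supset B$ be the parabolic subgroup opposite to $P$, and let $A$ be the open $P$-orbit in $G/P^-$. This is an affine space with coordinate ring $\Sym(U)$, on which the unipotent radical of $P$ acts by translations. Its algebraic de Rham complex is
\[
 \Omega^\bullet=\Sym(U) \otimes \lw^\bullet(U).
\]
The Lie algebra $\fg$ acts on $A$ by vector fields, so $\Omega^\bullet$ is a complex of $\fg$-modules. It resolves the trivial module.

The unipotent radical of $P^-$ acts trivially on the cotangent space $U$ at the base point of $G/P^-$. Hence the bundle of $q$-forms on $G/P^-$ is the direct sum of the irreducible homogeneous bundles with fibers $E_\lambda$, for $|\lambda|=q$. The sections over $A$ of the bundle with fiber $E_\lambda$ form the $\fg$-module $N_\lambda$. Trivializing by translations identifies this module with the subspace $\Sym(U) \otimes E_\lambda$ of $\Omega^q$.

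Under the Beilinson--Bernstein equivalence, $\Omega^\bullet$ therefore corresponds to a resolution of $\cO_M$ that satisfies the hypotheses of Lemma~\ref{lem:support}. We conclude that $\Sym(U) \otimes I_{\cX}$ is a subcomplex of $\Omega^\bullet$, and that its $q$th cohomology is $\Gamma(M,\cH^q_{M_{\cX}}(\cO_M))$.

For $u \in U$ and $x \in E$ we have $d(u \otimes x)=1 \otimes (u \wedge x)$, so $I_{\cX}$ is an ideal. Now grade $\Omega^\bullet$ by the degree in $\Sym(U)$. It becomes the Koszul resolution
\[
 \cdots \to \Sym^2(U) \otimes E \to U \otimes E \to E
\]
of the $E$-module $\bC$. Tensoring with $I_{\cX}$ shows that $\Tor_p^E(I_{\cX},\bC)_{p+q}$ is the cohomology of $\Sym(U) \otimes I_{\cX}$ at the term $\Sym^p(U) \otimes (I_{\cX})_q$. Summing over $p$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:syz}}

The modules $\cH^q_{Y_{\cX}}(\cO_Y)$ and $\cH^q_{M_{\cX}}(\cO_M)$ have the same pullback to $G$ under \eqref{eq:roof}, so their composition multiplicities agree. Part (b) now follows from Theorem~\ref{thm:lc} and Proposition~\ref{prop:derham}. Part (c) follows from (b) and Theorem~\ref{thm:lc}, and part (d) follows from (b) and Proposition~\ref{prop:top}.

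It remains to prove (a). The space $\Tor_0^E(I_\lambda,\bC)_q$ of minimal generators of degree $q$ is the degree $q$ part of $\mathrm{T}^q(I_\lambda)$. The module $L_\kappa \subset N_\kappa$ lives in degrees $\ge |\kappa|$. So, by (b) and Proposition~\ref{prop:principal}, a generator of degree $q$ requires a partition $\kappa$ and a $\lambda$-admissible set $T$ with $|\kappa| \le q=|\kappa^T|$. This forces $T=\varnothing$. Thus $\kappa \ge \lambda$, with $\kappa_r=\lambda_r$ whenever $\kappa_r$ is a corner of $\kappa$.

Given $r \le \ell(\kappa)$, let $r' \ge r$ be the first index such that $\kappa_{r'}$ is a corner. Then
\[
 \kappa_r=\kappa_{r'}+r'-r=\lambda_{r'}+r'-r \le \lambda_r.
\]
Hence $\kappa=\lambda$ and $q=|\lambda|$, so $I_\lambda$ is generated by $E_\lambda$. Finally, $E$ is multiplicity-free, so any $\GL(V)$-stable ideal is a sum of some of the $E_\lambda$. By what we just showed, the partitions that occur form an upper set. \qed

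\section{Periplectic determinantal ideals} \label{s:pe}

\subsection{Statement of results}

We now work in case C, so $E=\lw(\Sym^2 V)$ and $\dim V=n$. The ideal $I_{\delta_s}$ is generated by the Schur functor of the rectangle with $s$ rows and $s+1$ columns. We call it a \textbf{periplectic determinantal ideal}, for the following reason. Let $\mathbf{Pe}(r)$ be the supergroup preserving a non-degenerate odd symmetric form on $\bC^{r|r}$. The first and second fundamental theorems of invariant theory for this supergroup \cite{DLZ,Co} give
\[
 \Sym(V \otimes \bC^{r|r})^{\mathbf{Pe}(r)} \cong E/I_{\delta_{r+1}}.
\]
This identification is not used in the proofs.

For $1 \le k \le n$, let $\cA_k$ be the set of (not necessarily strict) partitions $\alpha$ with at most $n$ parts that satisfy the following condition.
\begin{itemize}
\item If $k$ is odd: all parts of $\alpha$ are even, and $\alpha_k \ge k+1 \ge \alpha_{k+2}$.
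\item If $k$ is even: $\alpha_1,\dots,\alpha_k$ are odd, the other parts are even, and $\alpha_k \ge k+1>\alpha_{k+1}$.
\end{itemize}
These sets are pairwise disjoint. Recall the polynomials $f_{s,k}$ from \eqref{eq:f}.

\begin{theorem} \label{thm:pe}
Let $1 \le s \le n$.
\begin{enumerate}
\item For $1 \le k \le n$, we have $L_{\delta_k} \cong \bigoplus_{\alpha \in \cA_k} \bS_\alpha V$ as representations of $\GL(V)$.
\item The representation $\bS_\alpha V$ occurs in $\Tor^E_*(I_{\delta_s},\bC)$ if and only if $\alpha \in \cA_k$ for some $k \ge s$ with $k \equiv s \pmod 2$. In that case, its multiplicity in $\Tor_p^E(I_{\delta_s},\bC)$ is the coefficient of $t^{|\alpha|/2-p}$ in $f_{s,k}(t)$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $s=2$, which corresponds to $\mathbf{Pe}(1)$. Then $f_{2,k}(t)=t^{k+1}$ for even $k$, so the non-zero strands are $\mathrm{T}^3=L_{\delta_2}$, $\mathrm{T}^5=L_{\delta_4}$, and so on. The generators are $\bS_{(3,3)}V$, and the relations are $\bS_{(5,3)}V \oplus \bS_{(3,3,2)}V$. If $n \ge 4$, the first non-linear syzygies form the representation $\bS_{(5,5,5,5)}V$ in $\Tor_5$.
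\end{example}

\subsection{An Euler characteristic}

Fix a partition $\alpha$ with at most $n$ parts, and put $h=\#\{i \mid \alpha_i>i\}$. Say that a set $S \subset \{1,\dots,h\}$ is \textbf{compatible} with $\alpha$ if
\begin{equation} \label{eq:parity}
 \alpha_{2j-1} \equiv \alpha_{2j} \equiv \#\{x \in S \mid x \ge 2j\} \pmod 2 \qquad \text{for all $j \ge 1$.}
\end{equation}
We write $\Sigma(S)$ for the sum of the elements of $S$. The infinite sums of characters below are finite in each degree.

\begin{lemma} \label{lem:bott}
For $1 \le r \le n$, the coefficient of $\ch \bS_\alpha V$ in $\sum_{\ell(\lambda)=r} (-1)^{|\lambda|} \ch N_\lambda$ is $\sum_S (-1)^{\Sigma(S)}$, where $S$ runs over the sets of size $r$ compatible with $\alpha$.
\end{lemma}

\begin{proof}
Let $0 \to \cR \to V \otimes \cO \to \cQ \to 0$ be the tautological sequence on the Grassmannian of rank $r$ quotients of $V$, and let $\chi$ denote the equivariant Euler characteristic. The representations $E_\lambda$ with $\ell(\lambda)=r$ have highest weights
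\[
 (r+1+\beta_1,\dots,r+1+\beta_r,\beta^T_1,\beta^T_2,\dots),
\]
where $\beta$ runs over the partitions in an $r \times (n-r)$ rectangle, $\beta^T$ is the transpose of $\beta$, and $|\lambda|=\binom{r+1}{2}+|\beta|$. The Cauchy identity and Bott's theorem \cite[Corollary 4.1.9]{We} give
\[
 \sum_{\ell(\lambda)=r} (-1)^{|\lambda|} \ch E_\lambda=(-1)^{\binom{r+1}{2}} \sum_{i \ge 0} (-1)^i \chi\big((\det \cQ)^{r+1} \otimes \lw^i(\cQ \otimes \cR)\big).
\]
Multiply both sides by $\ch \Sym(U)$. In equivariant K-theory, $U \otimes \cO$ is the sum of $\Sym^2 \cQ$, $\cQ \otimes \cR$, and $\Sym^2 \cR$. The symmetric algebra on $\cQ \otimes \cR$ cancels the alternating sum of its exterior powers. Using $\Sym(\Sym^2)=\bigoplus_\beta \bS_{2\beta}$, we obtain
\[
 \sum_{\ell(\lambda)=r} (-1)^{|\lambda|} \ch N_\lambda=(-1)^{\binom{r+1}{2}} \sum_{\beta,\gamma} \chi\big((\det \cQ)^{r+1} \otimes \bS_{2\beta}\cQ \otimes \bS_{2\gamma}\cR\big),
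\]
where now $\beta$ and $\gamma$ are arbitrary partitions with at most $r$ and $n-r$ parts.

By Bott's theorem, the pair $(\beta,\gamma)$ contributes to $\bS_\alpha V$ exactly when the concatenation of
\[
 (2\beta_j+r+1-j)_{1 \le j \le r} \qquad \text{and} \qquad (2\gamma_j-r-j)_{1 \le j \le n-r}
\]
is a rearrangement of $(\alpha_i-i)_{1 \le i \le n}$. Let $S$ be the set of positions $i$ taken by the first sequence. The rearrangement has $\Sigma(S)-\binom{r+1}{2}$ inversions, so the total sign is $(-1)^{\Sigma(S)}$.

Conversely, $\alpha$ and $S$ determine $\beta$ and $\gamma$. Put $b_i=\#\{x \in S \mid x>i\}$. The entries of $2\beta$ are the numbers $\alpha_i-i-1-b_i$ for $i \in S$, and the entries of $2\gamma$ are the numbers $\alpha_i+b_i$ for $i \notin S$. Both sequences are weakly decreasing, and the second is non-negative. The first is non-negative if and only if $\alpha_i>i$ for $i=\max S$, that is, $S \subset \{1,\dots,h\}$. All entries of both sequences are even if and only if \eqref{eq:parity} holds.
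\end{proof}

\begin{lemma} \label{lem:cancel}
For $1 \le s \le n$, we have
\[
 \sum_{\ell(\lambda) \ge s} (-1)^{|\lambda|} \ch N_\lambda=\sum_{k=1}^n f_{s,k}(-1) \sum_{\alpha \in \cA_k} \ch \bS_\alpha V.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bott}, the coefficient $c(\alpha)$ of $\ch \bS_\alpha V$ on the left is the sum of $(-1)^{\Sigma(S)}$ over compatible sets $S$ of size at least $s$. If $h=0$, there are no such sets and $\alpha$ lies in no $\cA_k$. Assume $h \ge 1$. Adding or removing the element $1$ preserves compatibility and changes the sign. So we may restrict the sum to compatible sets that contain $1$ and have size exactly $s$.

Suppose $c(\alpha) \ne 0$. By \eqref{eq:parity}, the size of $S \cap \{2j,2j+1\}$ has the parity of $\alpha_{2j}-\alpha_{2j+2}$. If this were odd for some $j$ with $2j+1 \le h$, then exchanging $2j$ and $2j+1$ would be a sign-reversing involution on our sets. So it is even for all such $j$. Together with \eqref{eq:parity}, this shows that $\alpha_1,\dots,\alpha_h$ have the same parity, that all later parts are even, and that all parts are even if $h$ is odd. Therefore $\alpha \in \cA_{h-1}$ if $h$ and $\alpha_1$ are both even, and $\alpha \in \cA_h$ otherwise.

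Now suppose $\alpha \in \cA_k$. If $k$ is odd, then $h \in \{k,k+1\}$. If $k$ is even, then $h=k$. In both cases, \eqref{eq:parity} shows that the compatible sets containing $1$ are exactly the members of $\cS_k$. Hence $c(\alpha)=f_{s,k}(-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pe}}

A strict partition $\lambda$ satisfies $\lambda \ge \delta_s$ if and only if $\ell(\lambda) \ge s$. So the left side of Lemma~\ref{lem:cancel} is the Euler characteristic of the complex $\Sym(U) \otimes I_{\delta_s}$, whose cohomology groups are the strands $\mathrm{T}^q(I_{\delta_s})$. By Theorem~\ref{thm:syz}(b) and Proposition~\ref{prop:staircase},
\begin{equation} \label{eq:strands}
 \sum_q \ch \mathrm{T}^q(I_{\delta_s}) \, t^q=\sum_{k=1}^n f_{s,k}(t) \ch L_{\delta_k}.
\end{equation}
Setting $t=-1$ and comparing with Lemma~\ref{lem:cancel} gives
\[
 \sum_{k=1}^n f_{s,k}(-1) \Big( \ch L_{\delta_k}-\sum_{\alpha \in \cA_k} \ch \bS_\alpha V \Big)=0 \qquad (1 \le s \le n).
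\]
The matrix $(f_{s,k}(-1))$ is triangular with diagonal entries $\pm 1$, so each expression in parentheses vanishes. This proves (a). Part (b) follows from (a) and \eqref{eq:strands}, because a copy of $\bS_\alpha V$ in the $q$th strand lies in $\Tor_p$ for $p=|\alpha|/2-q$. \qed

\begin{thebibliography}{RW2}

\bibitem[BB]{BB} Alexandre Beilinson, Joseph Bernstein. Localisation de $\fg$-modules. {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 292} (1981), no.~1, 15--18.

\bibitem[Bo]{Bo} Brian D. Boe. Kazhdan--Lusztig polynomials for Hermitian symmetric spaces. {\it Trans. Amer. Math. Soc.} {\bf 309} (1988), 279--294.

\bibitem[Br]{Br} Francesco Brenti. Parabolic Kazhdan--Lusztig polynomials for Hermitian symmetric pairs. {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 1703--1729.

\bibitem[CC]{CC} Luis G. Casian, David H. Collingwood. The Kazhdan--Lusztig conjecture for generalized Verma modules. {\it Math. Z.} {\bf 195} (1987), 581--600.

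\bibitem[Co]{Co} Kevin Coulembier. Tensor ideals, Deligne categories and invariant theory. {\it Selecta Math. (N.S.)} {\bf 24} (2018), 4659--4710.

\bibitem[DLZ]{DLZ} Pierre Deligne, Gustav I. Lehrer, Ruibin Zhang. The first fundamental theorem of invariant theory for the orthosymplectic super group. {\it Adv. Math.} {\bf 327} (2018), 4--24.

\bibitem[ES]{ES} Michael Ehrig, Catharina Stroppel. Diagrammatic description for the categories of perverse sheaves on isotropic Grassmannians. {\it Selecta Math. (N.S.)} {\bf 22} (2016), 1455--1536.

\bibitem[Ho]{Ho} Melvin Hochster. Cohen--Macaulay rings, combinatorics, and simplicial complexes. In {\it Ring theory II}, Lecture Notes in Pure and Appl. Math. {\bf 26}, Dekker, 1977, 171--223.

\bibitem[Hu]{Hu} Hang Huang. Syzygies of determinantal thickenings. Preprint, 2020.

\bibitem[JPW]{JPW} Tadeusz J\'ozefiak, Piotr Pragacz, Jerzy Weyman. Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices. {\it Ast\'erisque} {\bf 87--88} (1981), 109--189.

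\bibitem[Ke]{Ke} George Kempf. The Grothendieck--Cousin complex of an induced representation. {\it Adv. in Math.} {\bf 29} (1978), 310--396.

\bibitem[Ko]{Ko} Bertram Kostant. Lie algebra cohomology and the generalized Borel--Weil theorem. {\it Ann. of Math. (2)} {\bf 74} (1961), 329--387.

\bibitem[La]{La} Alain Lascoux. Syzygies des vari\'et\'es d\'eterminantales. {\it Adv. in Math.} {\bf 30} (1978), no.~3, 202--237.

\bibitem[LS]{LS} Tobias Lejczyk, Catharina Stroppel. A graphical description of $(D_n,A_{n-1})$ Kazhdan--Lusztig polynomials. {\it Glasg. Math. J.} {\bf 55} (2013), 313--340.

\bibitem[MR]{MR} Michael Murray, John Rice. A geometric realisation of the Lepowsky Bernstein Gel'fand Gel'fand resolution. {\it Proc. Amer. Math. Soc.} {\bf 114} (1992), 553--559.

\bibitem[NSS]{NSS} Rohit Nagpal, Steven V Sam, Andrew Snowden. Noetherianity of some degree two twisted skew-commutative algebras. {\it Selecta Math. (N.S.)} {\bf 25} (2019). arXiv:1610.01078

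\bibitem[Pe]{Pe} Michael Perlman. Local cohomology with support in Schubert varieties. Preprint, 2024.

\bibitem[RW1]{RW1} Claudiu Raicu, Jerzy Weyman. Local cohomology with support in ideals of symmetric minors and Pfaffians. {\it J. Lond. Math. Soc. (2)} {\bf 94} (2016), 709--725. arXiv:1509.03954

\bibitem[RW2]{RW2} Claudiu Raicu, Jerzy Weyman. Syzygies of determinantal thickenings and representations of the general linear Lie superalgebra. {\it Acta Math. Vietnam.} {\bf 44} (2019), no.~1, 269--284. arXiv:1808.05649

\bibitem[SS1]{SS1} Steven V Sam, Andrew Snowden. Cohomology of flag supervarieties and resolutions of determinantal ideals. {\it Algebr. Geom.} {\bf 11} (2024), no.~1, 37--70. arXiv:2108.00504

\bibitem[SS2]{SS2} Steven V Sam, Andrew Snowden. Cohomology of flag supervarieties and resolutions of determinantal ideals. II. arXiv:2412.20797

\bibitem[We]{We} Jerzy Weyman. {\it Cohomology of vector bundles and syzygies}. Cambridge Tracts in Math. {\bf 149}, Cambridge University Press, 2003.

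\end{thebibliography}

\end{document}
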